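\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}
\title{The incomplete gamma function and linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bergweiler and Eremenko: for each
order of $A$ between $1/2$ and $1$, Rossi's inequality for the zeros of two
solutions of $w''+Aw=0$ is sharp. Their proof glues infinitely many entire
functions and depends on uniform asymptotics of the gluing maps. We use
instead a single function, the incomplete gamma function, and let its
parameter vary continuously. The dilatation is then controlled by one
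elementary integral. A small modification gives examples of every order
greater than $1/2$.
\end{abstract}

\section{Introduction and main result}
Let $A$ be an entire function, let $w_1$ and $w_2$ be linearly independent
solutions of
\begin{equation}\label{ode}
w''+Aw=0,
\end{equation}
and put $E=w_1w_2$. We are interested in how few zeros $E$ can have.
For an entire function $f$ with maximum modulus $M(r,f)$ and with $n(r,0,f)$
zeros in $|z|\leq r$, the \emph{order} and the \emph{exponent of convergence}
of the zeros are
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r},
\qquad
\lambda(f)=\limsup_{r\to\infty}\frac{\log^+ n(r,0,f)}{\log r}.
\]
The basic restrictions on $\lambda(E)$ are as follows.

\begin{theorema}
Suppose that $A$ is transcendental and of finite order.
\begin{itemize}
\item[$(i)$] We have $\lambda(E)\geq\rho(A)$ unless $\rho(A)$ is an integer.
\item[$(ii)$] For $\rho(A)\leq 1/2$ we have $\lambda(E)=\infty$.
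\item[$(iii)$] For $1/2<\rho(A)<1$ we have $1/\rho(A)+1/\lambda(E)\leq 2$.
\end{itemize}
\end{theorema}

Bank and Laine \cite{BL1,BL2} obtained $(i)$, and $(ii)$ for $\rho(A)<1/2$.
Rossi~\cite{R} and Shen~\cite{Shen} added the case $\rho(A)=1/2$, and $(iii)$
is Rossi's inequality~\cite{R}. The conjecture of Bank and Laine that
$\lambda(E)<\infty$ forces $\rho(A)$ to be an integer was refuted by
Bergweiler and Eremenko~\cite{BE1}. In a second paper they showed that
$(iii)$ is sharp \cite[Theorem~1.1]{BE2}. Our purpose is to give a simpler
proof of this result.

\begin{theorem}[Bergweiler and Eremenko]\label{thm1}
Let $1/2<\rho<1$ and define $\sigma$ by $1/\rho+1/\sigma=2$. There is an
entire function $A$ with $\rho(A)=\rho$ for which~\eqref{ode} has linearly
independent solutions $w_1$ and $w_2$ such that $w_1$ has no zeros and
$E=w_1w_2$ satisfies $\lambda(E)=\rho(E)=\sigma$.
\end{theorem}

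The method of~\cite{BE2} was extended by Zhang \cite{Z1,Z2}, who prescribes
the exponents of convergence of both solutions; the argument in~\cite{Z1}
follows the same steps, with more general building blocks. Related surgery
yields equations with solutions having only real zeros \cite{L,BER}. We know
of no earlier proof of Theorem~\ref{thm1} that avoids the asymptotic analysis
of the gluing maps.

We keep the framework of~\cite{BE2}: the quotient $w_2/w_1$ is obtained from a
quasiregular map defined in two sectors. What is new is that this map comes
from the single formula~\eqref{U} below. The Szeg\H{o}-type asymptotics, the
normalizing translations and the study of the gluing maps
\cite[Lemmas~3.2--3.5]{BE2} are all replaced by Lemma~\ref{gamma}.
We also need neither an interpolation along the imaginary axis nor Theorem~A.

With little extra work the construction gives the following statement.

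\begin{theorem}\label{thm2}
Let $0<\alpha<\beta<\infty$ and $1/\alpha+1/\beta\leq 2$. Then the conclusion
of Theorem~\ref{thm1} holds with $\rho(A)=\alpha$ and
$\lambda(E)=\rho(E)=\beta$.
\end{theorem}

In particular, every finite order $\rho(A)>1/2$ is compatible with
$\lambda(E)<\infty$. This is \cite[Corollary~1.2]{BE2}, proved there by a
further surgery. Examples with strict inequality in $(iii)$ are announced in
the introduction of~\cite{Z2}.

\section{Background and underlying ideas}
\subsection{Locally univalent functions and linear differential equations}
Let $F$ be entire and locally univalent, and write $F'=e^g$ with $g$ entire.
The functions $w_1=e^{-g/2}$ and $w_2=Fw_1$ have Wronskian~$1$. They are
therefore linearly independent solutions of~\eqref{ode} with $A=-w_1''/w_1$.
Here $w_1$ has no zeros, and
\begin{equation}\label{AE}
4A=2g''-(g')^2,\qquad E=F/F'.
\end{equation}

The next lemma says what we need to know about~$F$. We use the standard
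notation of Nevanlinna theory and the lemma on the logarithmic derivative
\cite[Chapter~3, \S1]{GO}: every non-constant entire function $f$ satisfies
\begin{equation}\label{lld}
m(r,f'/f)=O(\log T(2r,f)+\log r)\quad\text{as } r\to\infty .
\end{equation}
We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

\begin{lemma}\label{orders}
Let $0<\alpha<\beta$ and suppose that
\begin{itemize}
\item[$(a)$] $\log\log M(r,F)\asymp r^\alpha$ as $r\to\infty$,
\item[$(b)$] $n(r,0,F)=O(r^\beta)$ as $r\to\infty$,
\item[$(c)$] there are $c>0$ and $z_j\to\infty$ with
$|F(z)-1|\leq\exp(-c|z_j|^\beta)$ for $|z-z_j|\leq 1$.
\end{itemize}
Then $\rho(A)=\alpha$ and $\lambda(E)=\rho(E)=\beta$.
\end{lemma}

\begin{proof}
Since $M(r,F')\leq M(r+1,F)$ and $M(r,F)\leq|F(0)|+rM(r,F')$, condition $(a)$
holds for $F'$ as well. As $\log M(r,F')=\max_{|z|=r}\re g(z)$, the
Borel--Carath\'eodory inequality gives $\rho(g)=\alpha$. So $\rho(A)\leq\alpha$
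by~\eqref{AE}. Conversely, \eqref{AE} and~\eqref{lld} yield
\[
2m(r,g')\leq m(r,g'')+m(r,A)+O(1)\leq m(r,g')+m(r,A)+O(\log r),
\]
and hence $\rho(A)\geq\rho(g')=\alpha$.

By $(a)$ and~\eqref{lld} we have $m(r,1/E)=O(r^\alpha)$, and thus
\begin{equation}\label{TE}
T(r,E)=N(r,0,E)+O(r^\alpha).
\end{equation}
Since $E$ and $F$ have the same zeros, $(b)$ gives $\rho(E)\leq\beta$.
By $(c)$ and Cauchy's estimate, $F(z_j)\to1$ and
$|F'(z_j)|\leq\exp(-c|z_j|^\beta)$. Hence $\rho(E)=\beta$. As $\alpha<\beta$,
it follows from~\eqref{TE} that $\lambda(E)=\beta$.
\end{proof}

\subsection{Description of the method}
As in \cite{BE1,BE2}, the function $F$ is provided by the following classical
result.

\begin{theoremb}
Let $G\colon\C\to\C$ be continuous, and locally Lipschitz in
$\C\setminus\{0\}$. Suppose that $G_{\overline z}=\mu_GG_z$ almost everywhere,
where $\|\mu_G\|_\infty<1$ and
\begin{equation}\label{twb}
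\int_{|z|>1}\frac{|\mu_G(z)|}{|z|^2}\,dx\,dy<\infty .
\end{equation}
Then $G=F\circ\tau$, where $F$ is entire and $\tau$ is a quasiconformal
homeomorphism of $\C$ with $\tau(z)\sim z$ as $z\to\infty$.
\end{theoremb}

The factorization comes from the existence theorem for the Beltrami equation
\cite[\S V.1 and Chapter~VI]{LV}, the point $\tau(0)$ being removable. The
relation $\tau(z)\sim z$ is the Teichm\"uller--Wittich--Belinskii theorem
\cite[\S V.6]{LV}; see also~\cite{Shi}.

We build $G$ from the normalized incomplete gamma function
$\Gamma(a,e^z)/\Gamma(a)$, that is, from
\begin{equation}\label{f}
f(a,z)=1-\frac{e^{az}}{\Gamma(a)}\int_0^1t^{a-1}\exp(-te^z)\,dt,
\qquad a>0,\ z\in\C .
\end{equation}
This function is smooth in $(a,z)$ and entire in~$z$. For real $z$ it equals
$\Gamma(a)^{-1}\int_{e^z}^\infty s^{a-1}e^{-s}ds$. So it is positive on~$\R$,
and
\begin{equation}\label{fz}
f_z(a,z)=-\frac{\exp(az-e^z)}{\Gamma(a)}\neq0\quad\text{for all } z\in\C .
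\end{equation}
If $a$ is an integer, then $f(a,\cdot)$ has period $2\pi i$.

The building blocks of~\cite{BE2} are the functions $f(n,z+i\pi)$ with odd
integers~$n$. They are placed in horizontal strips, with $n$ of size
$\gamma|y|^{\gamma-1}$ at height~$y$, where $\gamma=\sigma/\rho$. Neighboring
blocks do not agree, and most of the work goes into the implicitly defined
homeomorphisms of $\R$ that identify their boundary values.

We pass from one integer to the next through the real values of $a$ in
between. The dilatation this causes is governed by $f_a/f_z$. We let $a$ vary
only where $e^z$ is near the negative real axis, since there $f_a/f_z$ is an
integral that can be estimated by taking absolute values. After that we
follow~\cite{BE2} in stretching the left half-plane and in mapping two sectors
onto the two half-planes by powers.

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
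\subsection{Preliminary results}
We write $z=x+iy$.

\begin{lemma}\label{gamma}
Let $a\geq3$.
\begin{itemize}
\item[$(i)$] For all $z$ we have $|1-f(a,z)|\leq\exp(ax+e^x)$.
\item[$(ii)$] We have $f(a,z)\sim\exp((a-1)z-e^z)/\Gamma(a)$ as $x\to+\infty$,
uniformly for $|y|\leq\pi$ and bounded~$a$.
\item[$(iii)$] If $|y|\leq\pi$ and $\cos y\leq-1/2$, then
\[
\left|\frac{f_a(a,z)}{f_z(a,z)}-\frac{\min\{x,0\}}{a}\right|
\leq\frac{7\log a}{a}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is immediate from~\eqref{f}. Part $(ii)$ is classical: the formula
\[
f(a,z)=\frac{\exp((a-1)z-e^z)}{\Gamma(a)}
\int_0^\infty(1+te^{-z})^{a-1}e^{-t}\,dt
\]
holds for real $z$ by the substitution $s=e^z+t$, and hence for $|y|<\pi$.
By dominated convergence the integral tends to~$1$, uniformly for these $y$
and bounded~$a$. The case $|y|=\pi$ follows by continuity.

To prove $(iii)$, put $K(t)=\exp((1-t)e^z)$. Differentiating~\eqref{f} with
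respect to $a$ and dividing by~\eqref{fz}, we obtain
\[
\frac{f_a}{f_z}=\int_0^1
\left(x+iy+\log t-\frac{\Gamma'(a)}{\Gamma(a)}\right)t^{a-1}K(t)\,dt .
\]
Here $|K(t)|\leq\exp(-(1-t)e^x/2)\leq1$, and
$0<\Gamma'(a)/\Gamma(a)\leq\log a$ by the convexity of $\log\Gamma$. With
$I=\int_0^1t^{a-1}K(t)\,dt$ we thus have
\[
\left|\frac{f_a}{f_z}-xI\right|\leq\frac{\pi}{a}+\frac1{a^2}+\frac{\log a}{a}
\leq\frac{5\log a}{a}.
\]
If $x\leq0$, then $|K(t)-1|\leq e^x$ gives $|xI-x/a|\leq|x|e^x/a\leq1/a$.
If $x>0$, we use $|I|\leq1/a$ for $x\leq\log a$ and $|I|\leq2e^{-x}$ for
$x>\log a$. In both cases $|xI|\leq2(\log a)/a$.
\end{proof}

Let $\gamma=\sigma/\rho>1$, fix $\delta$ with $0<\delta<\min\{1,\gamma-1\}$,
and let $h$ be the odd function with $h(y)=\max\{y,y^\gamma\}$ for $y\geq0$.
The parameter $a$ will be a rounded version of~$h'$. At corners, statements
about derivatives refer to both one-sided derivatives.

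\begin{lemma}\label{nu}
There is a continuous, piecewise linear function $\nu\colon\R\to[3,\infty)$
which takes integer values at the odd multiples of~$\pi$, which satisfies
$\nu'(y)=0$ whenever $\cos y>-1/2$, and for which
\[
\varepsilon(y):=7|\nu'(y)|\frac{\log\nu(y)}{\nu(y)}\leq\frac12
\quad\text{for all } y
\]
and
\begin{equation}\label{small}
\varepsilon(y)+\left|\frac{\nu(y)}{h'(y)}-1\right|=O(|y|^{-\delta})
\quad\text{as } |y|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
For an integer $N\geq3$ and $k\in\Z$ put
$n_k=\max\{N,\lceil h'(2\pi k)\rceil\}$. Let $\nu=n_k$ on
$[(2k-1)\pi+1,(2k+1)\pi]$, and interpolate linearly in the gaps. In the gaps
we have $\cos y\leq-\cos1<-1/2$.

For large $|y|$ we have $h'(y)\asymp|y|^{\gamma-1}$ and
$h''(y)=O(|y|^{\gamma-2})$. Hence $\nu'(y)=O(1+|y|^{\gamma-2})$ and
$1/\nu(y)=O(|y|^{1-\gamma})$, uniformly in~$N$. As $(\log t)/t$ decreases for
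$t\geq3$, it follows that $\varepsilon(y)=O(|y|^{-\delta})$, uniformly in~$N$.
So $\varepsilon\leq1/2$ outside a bounded open interval independent of~$N$.
We fix $N$ so large that $\nu=N$ on this interval. Finally,
$\nu(y)-h'(y)=O(1+|y|^{\gamma-2})$, which completes the proof
of~\eqref{small}.
\end{proof}

\subsection{Definition of a quasiregular map}
We define $U\colon\C\to\C$ by
\begin{equation}\label{U}
U(z)=f(\nu(y),z-2\pi ik)\quad\text{for } |y-2\pi k|\leq\pi,\ k\in\Z .
\end{equation}
On a line $y=(2k+1)\pi$ the two definitions agree, because $\nu(y)$ is an
integer there. Thus $U$ is locally Lipschitz.

Let $H^+$ and $H^-$ be the closed right and left half-planes. The formula
\[
L(\xi+ih(y))=\frac{\xi}{\nu(y)}+iy,\qquad \xi\leq0,\ y\in\R,
\]
defines a locally Lipschitz homeomorphism $L$ of $H^-$ onto itself. We put
$V=U\circ L$.

Since $1/\rho+1/\sigma=2$, the sectors
\[
S^+=\left\{re^{i\theta}\colon r\geq0,\ |\theta|\leq\frac{\pi}{2\rho}\right\},
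\quad
S^-=\left\{-re^{i\theta}\colon r\geq0,\ |\theta|\leq\frac{\pi}{2\sigma}\right\}
\]
cover the plane and meet only along their boundaries. We map $S^-$ onto $H^-$
by
\[
p(-re^{i\theta})=-\max\{r^\rho,r^\sigma\}\,e^{i\sigma\theta}.
\]
For $|z|\geq1$ this is $p(z)=-(-z)^\sigma$. For $|z|\leq1$ the map $p$ is
affine in logarithmic coordinates, with dilatation~$\gamma$. Now put
\[
\Phi(z)=
\begin{cases}
z^\rho&\text{if } z\in S^+,\\
L(p(z))&\text{if } z\in S^-,
\end{cases}
\qquad\text{and}\qquad G=U\circ\Phi .
\]
At a common boundary point $z=re^{\pm i\pi/(2\rho)}$ we have
$p(z)=\pm ih(r^\rho)$, so both expressions for $\Phi(z)$ equal $\pm ir^\rho$.
Therefore $\Phi$ is a sense-preserving homeomorphism of~$\C$. The map $G$ is
continuous, and it is locally Lipschitz in $\C\setminus\{0\}$.

\subsection{Estimation of the dilatation}\label{dil}
By~\eqref{U} we have $U_x=f_z\neq0$ and $U_y=if_z+\nu'f_a$. Where
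$\nu'\neq0$, Lemma~\ref{gamma}\,$(iii)$ applies. So everywhere
\begin{equation}\label{q}
q:=\frac{U_y}{U_x}-\min\{x,0\}\frac{\nu'(y)}{\nu(y)}
\quad\text{satisfies}\quad |q-i|\leq\varepsilon(y)\leq\frac12 .
\end{equation}
In particular, the Jacobian $|U_x|^2\im q$ of $U$ is positive. This holds up
to the boundary in each of the horizontal strips where $U$ is smooth. Near a
point of a line separating two such strips, $U$ thus maps the two sides of the
line injectively to opposite sides of the image arc. Hence $U$, and with it
$G$, is a local homeomorphism.

In $H^+$ we have $U_y/U_x=q$. In $H^-$, with $x+iy=L(\xi+i\eta)$, the chain
rule gives
\[
V_\xi=\frac{U_x}{\nu},\qquad
V_\eta=\frac1{h'}\left(U_y-x\frac{\nu'}{\nu}U_x\right),
\qquad\text{so that}\qquad
\frac{V_\eta}{V_\xi}=\frac{\nu}{h'}\,q .
\]
A map $W$ with $W_y/W_x=Q$ has Beltrami coefficient $\mu_W=(i-Q)/(i+Q)$.
By~\eqref{small}, the quotient $\nu/h'$ lies between two positive constants
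on~$\R$. Together with~\eqref{q} this shows that $q$ and $q\nu/h'$ stay in a
compact subset of the upper half-plane. So $|\mu_U|$ in $H^+$ and $|\mu_V|$ in
$H^-$ are bounded by a constant less than~$1$. Since $p$ is quasiconformal,
we have $\|\mu_G\|_\infty<1$.

Moreover, $|\mu_W|\leq|Q-i|$ if $\im Q>0$. Since $|\eta|\asymp|y|^\gamma$ for
large~$|y|$, we deduce from~\eqref{small} and~\eqref{q} that $|\mu_U(\zeta)|$
in $H^+$ and $|\mu_V(\zeta)|$ in $H^-$ are at most
$C|\im\zeta|^{-\delta/\gamma}$, for some constant~$C$. A power map changes the
measure $|z|^{-2}dx\,dy$ only by a constant factor. Thus the integral
in~\eqref{twb} is at most a constant multiple of
\[
\int_1^\infty\frac{dr}{r^{1+\delta/\gamma}}
\int_0^{2\pi}\frac{d\theta}{|\sin\theta|^{\delta/\gamma}}<\infty .
\]
Theorem~B now gives $G=F\circ\tau$, with $F$ entire and $\tau(z)\sim z$.
Since $G$ is locally injective, $F'$ has no zeros.

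\subsection{Completion of the proof}\label{end}
We check the hypotheses of Lemma~\ref{orders} with $\alpha=\rho$ and
$\beta=\sigma$. Put $B(R)=\{x+iy\colon x\leq R,\ |y|\leq R\}$. By the
definition of~$\Phi$,
\begin{equation}\label{box}
\Phi(z)\in B(r^\rho)\quad\text{for } |z|\leq r .
\end{equation}

\emph{Condition $(a)$.} Lemma~\ref{gamma}\,$(i)$ gives
$\log|1-U|\leq e^R+O(R^\gamma)$ in $B(R)$. By~\eqref{box} we thus have
$|G(z)|\leq\exp(2\exp|z|^\rho)$ for large~$|z|$. On the curve
$z=(x+i\pi)^{1/\rho}$, Lemma~\ref{gamma}\,$(ii)$ gives
$|G(z)|=|U(x+i\pi)|\geq\exp e^x$ for large~$x$. Since $\tau(z)\sim z$, it
follows that $\log\log M(r,F)\sim r^\rho$.

\emph{Condition $(b)$.} Fix $k\in\Z$ and put $n=\nu((2k+1)\pi)$. We claim that
$U$ has exactly $n-1$ zeros in the strip $2\pi k\leq y\leq2\pi(k+1)$. As
$U=F\circ\tau\circ\Phi^{-1}$, we may apply the argument principle to $U$ in
the rectangle cut from this strip by $|x|\leq X$, where $X$ is large.

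On the horizontal sides $U$ is positive, and on the left side $|1-U|<1$ by
Lemma~\ref{gamma}\,$(i)$. So the argument of $U$ has no net change along these
three sides. On the right side, Lemma~\ref{gamma}\,$(ii)$ shows that $U\neq0$
and
\[
\arg U(X+iy)=(\nu(y)-1)\theta-e^X\sin\theta+o(1)\quad\text{as } X\to\infty,
\]
where $\theta\equiv y\pmod{2\pi}$ runs from $0$ to $\pi$ on the lower half of
the side and from $-\pi$ to $0$ on the upper half. Each half contributes
$(n-1)\pi+o(1)$, and the claim follows.

Summing over~$k$, we see that $U$ has $O(R^\gamma)$ zeros in $B(R)$.
By~\eqref{box} and $\tau(z)\sim z$ we obtain
$n(r,0,F)=O(r^{\rho\gamma})=O(r^\sigma)$.

\emph{Condition $(c)$.} Lemma~\ref{gamma}\,$(i)$ and the definition of $L$ give
\begin{equation}\label{V}
|1-V(\zeta)|\leq\exp(1+\re\zeta)\quad\text{for } \zeta\in H^- .
\end{equation}
If $|z+j|\leq1$ and $j\to\infty$, then $\tau^{-1}(z)\sim-j$, so $F(z)=V(\zeta)$
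with $\zeta=p(\tau^{-1}(z))\sim-j^\sigma$. Thus $(c)$ holds with $c=1/2$ and
$z_j=-j$ for large~$j$.

Theorem~\ref{thm1} now follows from Lemma~\ref{orders}.\qed

\section{Proof of Theorem~\ref{thm2}}
We turn the two sectors into spirals, a device taken from~\cite{BE1}. Define
$\kappa\geq1$ and $\omega\geq0$ by $\kappa(1/\alpha+1/\beta)=2$ and
$\kappa=1+\omega^2$. Then $\rho=\alpha/\kappa$ and $\sigma=\beta/\kappa$ are as
in Theorem~\ref{thm1}.

For $y<0$ we replace $h(y)$ by $h(e^{2\pi\omega\rho}y)$. The new $h'$ is still
locally bounded above and away from zero, and it is still a positive multiple
of $|y|^{\gamma-1}$ near each of $\pm\infty$. Nothing else about $h$ was used
in Lemma~\ref{nu} or in the study of $U$ and~$V$. So we may define $\nu$, $U$,
$L$ and $V$ with the new~$h$, and all that was proved about them remains true.
We leave $p$ unchanged. For $s=t+i\theta$ put
\[
\Psi(s)=
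\begin{cases}
e^{\rho s}&\text{if } |\theta|\leq\pi/(2\rho),\\
L(p(e^s))&\text{if } |\theta-\pi|\leq\pi/(2\sigma).
\end{cases}
\]
Then $\Psi$ maps a closed strip of width $2\pi$ continuously onto
$\C\setminus\{0\}$. It equals $-ie^{\rho t}$ on the lower edge and
$-ie^{\rho(t-2\pi\omega)}$ on the upper edge. So it identifies each point $s$
of the lower edge with $s+2\pi i(1-i\omega)$, and it is otherwise injective.
The map $z=\exp(s/(1-i\omega))$ makes exactly the same identifications. Hence
$\Phi(z)=\Psi(s)$ and $\Phi(0)=0$ define a sense-preserving homeomorphism
$\Phi$ of~$\C$. Note that $|z|^\kappa\asymp e^t$ and
$|z|^{-2}dx\,dy=\kappa^{-1}dt\,d\theta$.

By the last identity, the estimates of section~\ref{dil} show that
$G=U\circ\Phi$ satisfies the hypotheses of Theorem~B. Thus $G=F\circ\tau$,
where $F$ is entire and locally univalent and $\tau(z)\sim z$.

In place of~\eqref{box} we have $\Phi(z)\in B(Cr^\alpha)$ for $|z|\leq r$,
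with some constant~$C$. On the curve $\Phi(z)=x+i\pi$ we have
$x\asymp|z|^\alpha$ as $x\to+\infty$. The bounds for $U$ and its zeros in
section~\ref{end} therefore give conditions $(a)$ and $(b)$ of
Lemma~\ref{orders}, since $\alpha\gamma=\beta$.

Finally, let $z_j$ be the point corresponding to $s=j+i\pi$. If
$|z-z_j|\leq1$, then $\tau^{-1}(z)$ corresponds to $s=j+i\pi+o(1)$, so
$F(z)=V(\zeta)$ with $\zeta\sim-e^{\sigma j}$. As
$e^{\sigma j}\asymp|z_j|^\beta$, condition $(c)$ follows from~\eqref{V}.
Lemma~\ref{orders} completes the proof.\qed

\end{document}
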